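\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\tB}{\tilde B}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

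\begin{document}

\title[Lyapunov subcenter manifolds under weak dissipation]
{Lyapunov Subcenter Manifolds under Weak Dissipation: Sharp Spectral
Conditions, Borel Summability and Large Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonresonant elliptic mode of an analytic system with a first integral carries
a surface of periodic orbits, the Lyapunov subcenter manifold (LSM). De la Llave
and Kogelbauer showed that a dissipation of size $\eps$ turns a small piece of
it into an analytic invariant manifold of size independent of $\eps$, provided
that the system is Hamiltonian and that its spectrum is simple, imaginary and
satisfies a second nonresonance condition.

We remove all of these provisos. Under Lyapunov's hypotheses alone, if the mode
is damped at first order, the LSM persists for all small real or complex $\eps$
outside an exponentially small set. We give a necessary and sufficient spectral
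condition for persistence at all small $\eps>0$ under every such perturbation.
The expansion in $\eps$ is Gevrey-1 and generically divergent. For semisimple
elliptic equilibria the manifold is analytic in a parabolic domain of $\eps$,
whose order of tangency is optimal, and is the Borel sum of its expansion.
Finally, we remove the restriction to small amplitudes along nondegenerate,
spectrally stable families of orbits that lose energy at first order.
\end{abstract}

\maketitle

\section{Introduction}

Lyapunov's center theorem attaches a two-dimensional manifold of periodic
orbits, the \emph{Lyapunov subcenter manifold} (LSM), to each nonresonant pair
of imaginary eigenvalues $\pm\ri\omega_0$ of a conservative system
\cite{Ly,Ke}. Damping of size $\eps$ destroys these orbits. For a fixed
nonresonant $\eps>0$ there is instead an analytic \emph{spectral submanifold}
(SSM) \cite{CFL,HP}. The general theory of SSMs, however, provides it only on a
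neighborhood that shrinks with $\eps$. In vibration analysis one would like to
use the undamped family to describe the damped decay over a fixed range of
amplitudes, and this requires estimates that are uniform in $\eps$.

The conservative limit of SSMs was studied by Szalai \cite{Sz} and by de la
Llave and Kogelbauer \cite{LK}. The theorem of \cite{LK} is the strongest that
we know. Besides Lyapunov's hypotheses and first-order damping of the mode, it
assumes that the unperturbed system is Hamiltonian, that the remaining
eigenvalues $\mu_k$ are simple and imaginary, and that the numbers
$e^{2\pi\mu_k/\omega_0}$ are pairwise distinct. It yields a manifold of small
but uniform size, analytic in $\eps$ in a narrow cone about the real axis, with
an asymptotic expansion to every order. That paper expects the expansion to
diverge, suggests that the cone can be replaced by a parabolic domain, asks for
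the optimal domain, and raises the possibility that convergence fails for
non-Hamiltonian systems.

Later work has examined the resonances that these hypotheses exclude. King,
Kasz\'as, Buza, Jussiau and Haller \cite{KKBJH} show that a negative eigenvalue
makes resonances accumulate at a Hopf bifurcation, and that the low-order Taylor
coefficients of the SSM persist nonetheless. Kristiansen and Szmolyan \cite{KS}
describe analytic weak-stable manifolds among the resonances of a planar
saddle-node unfolding. Manifolds of finite regularity at an exact resonance are
constructed in \cite{KL}.

In this paper we improve the theorem of \cite{LK} in three directions.
\begin{enumerate}
\item \emph{Hypotheses.} We need no Hamiltonian structure, and no condition on
the $\mu_k$ beyond Lyapunov's, if an exponentially small set of parameters is
discarded. No small positive parameter has to be discarded when the $\mu_k$
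avoid the half-lines $\ri\omega_0\Z+(-\infty,0)$, and this condition is sharp.
\item \emph{Dependence on $\eps$.} We prove Gevrey-1 estimates, generic
divergence and, in a class containing that of \cite{LK}, analyticity and Borel
summability in a parabolic domain.
\item \emph{Amplitude.} Under conditions on the Floquet multipliers and on the
energy loss, the SSM converges to a prescribed compact part of the Lyapunov
family, however large.
\end{enumerate}

Borel summability is known for singularly perturbed Fuchsian equations, in which
the parameter multiplies the whole differential operator: see Balser and Kostov
\cite{BK} and the nonlinear extensions \cite{CoM,YY,Yo}. Our operator retains a
fast rotation at $\eps=0$, which produces infinitely many families of
resonances. For invariant tori with weak dissipation, domains of analyticity and
Gevrey bounds were obtained in \cite{CCL,BL}. Trees and Nevanlinna's theorem are
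used for strongly dissipative systems in \cite{GBD}. Treating the parameter as a
complex variable on a set with holes at the resonances is in the spirit of
\cite{MS,CaM}.

Several of our tools are classical. We use the parameterization method
\cite{CFL}, and the majorants and counting argument of Siegel and Brjuno
\cite{Si,Br}, which P\"oschel \cite{Po} applied to invariant manifolds. For
large amplitudes we use Neishtadt's exponentially accurate iteration \cite{N1}
and the mechanism of delayed loss of stability \cite{N2}. The main new step is a
count of small divisors that is uniform as $\eps\to0$
(Proposition~\ref{prop:count}).

\subsection{Organization of the paper}
Section~\ref{sec:lsm} recalls Lyapunov's theorem. The results are stated in
Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Their sharpness is
the subject of Section~\ref{sec:examples}, and Section~\ref{sec:appl}
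specializes them to mechanical systems.

\subsection{Notation and spaces of functions}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let
$\bar B_a\subset\R^2$ be the closed disc of radius $a$. With the Hermitian norm
on $\C^2$, put
\[
\tB_s=\{x\in\C^2:|x|<s\},\qquad \cN_s=\{x\in\C^2:\dist(x,\bar B_a)<s\}.
\]
These sets are convex and invariant under the isometries $e^{tJ}$, $t\in\R$.
The Banach space of bounded holomorphic vector-valued functions on $\cU$ is
$\cA(\cU)$, with supremum norm $\|\cdot\|_{\cU}$. Taylor series in $x$ are
written in the monomials $z^m=z_1^{m_1}z_2^{m_2}$, where
$z_{1,2}=x_1\pm\ri x_2$, and $|m|=m_1+m_2$. The letter $C$ denotes constants
that do not depend on $\eps$, on orders of expansion, or on the parameter
$\kappa$ introduced below.

\section{Lyapunov Subcenter Manifolds}\label{sec:lsm}

We study
\begin{equation}\label{eq:sys}
\dot X=F_\eps(X),\qquad X\in\R^n,\quad n\ge3,\qquad F_\eps(0)=0,
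\end{equation}
where $F$ is real analytic in $(X,\eps)$.

\begin{assumption}\label{as:L}
\leavevmode
\begin{enumerate}
\item $DF_0(0)$ has simple eigenvalues $\pm\ri\omega_0$, $\omega_0>0$, with real
eigenspace $X_1$. Its other eigenvalues $\mu_1,\dots,\mu_{n-2}$ lie outside
$\ri\omega_0\Z$.
\item $F_0$ has an analytic first integral $I$ such that $DI(0)=0$ and $D^2I(0)$
is positive definite on $X_1$.
\end{enumerate}
\end{assumption}

The $\mu_k$ may have nonzero real parts, multiplicities and Jordan blocks. We
quote the center theorem together with the Poincar\'e normal form of a planar
center; see \cite{Ke} and \cite[Sections 2 and 4.2]{LK}.

\begin{theorem}\label{thm:L}
Under Assumption~\ref{as:L} there are an analytic embedding $\iota$ of a
neighborhood of $0\in\R^2$, with $\iota(0)=0$ and tangent to $X_1$, and an
analytic function $\Omega>0$ with $\Omega(0)=\omega_0$, such that
\begin{equation}\label{eq:lsm}
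F_0(\iota(x))=\Omega(|x|^2)\,D\iota(x)Jx .
\end{equation}
\end{theorem}

The range of $\iota$ is the LSM.

\section{The main theorem}\label{sec:main}

\subsection{An analytical formulation of the problem}
Our only hypothesis on the perturbation is the one made in \cite{LK}.

\begin{assumption}\label{as:D}
The eigenvalues of $DF_\eps(0)$ that continue $\pm\ri\omega_0$ have real part
$-\alpha\eps+O(\eps^2)$ for real $\eps$, with $\alpha>0$.
\end{assumption}

\begin{lemma}\label{lem:nf}
After an analytic change of coordinates, multiplication of $F_\eps$ by a
positive analytic function, and an analytic change of parameter
$\eps\mapsto\alpha\eps/\omega_0+O(\eps^2)$, system \eqref{eq:sys} reads
\begin{equation}\label{eq:nf}
\dot x=(J-\eps)x+f(x,y,\eps),\qquad \dot y=A_\eps y+g(x,y,\eps),
\end{equation}
where $(x,y)\in\R^2\times\R^{n-2}$, $\spec A_0=\{\mu_k/\omega_0\}$, and
\begin{equation}\label{eq:vanish}
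f,g=O(|x|^2+|y|^2),\qquad f(x,0,0)=0,\qquad g(x,0,0)=0 .
\end{equation}
If $\iota$ extends to an analytic embedding of a neighborhood of $\bar B_a$ on
which \eqref{eq:lsm} holds with $\Omega>0$, this form is valid near
$\bar B_a\times\{0\}$.
\end{lemma}

\begin{proof}
Choose an analytic matrix $E(x)$ whose columns complete those of $D\iota(x)$ to
a basis, with $E(0)$ spanning the spectral complement of $X_1$. Locally a
constant matrix will do. Over $\bar B_a$, approximate a continuous frame by a
polynomial one, and correct $E(0)$ by adding $D\iota(x)$ times a constant
matrix. Put $X=\iota(x)+E(x)y$ and divide the field by $\Omega(|x|^2)$. Then
$F_0(x,0)=(Jx,0)$ and $DF_0(0)=\diag(J,A_0)$.

The simple eigenvalues $\pm\ri$ continue analytically as
$-\chi(\eps)\pm\ri\omega(\eps)$, with $\chi'(0)=\alpha/\omega_0$. A real linear
change of variables $\Id+O(\eps)$, analytic in $\eps$, makes $DF_\eps(0)$ block
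diagonal with first block $\omega J-\chi$. Divide by $\omega(\eps)$ and take
$\chi/\omega$ as the parameter.
\end{proof}

From now on $F_\eps$ denotes the field \eqref{eq:nf}. The LSM is $\{y=0\}$. We
look for the SSM as a graph $y=W(x)=O(|x|^2)$, which is invariant when
\begin{equation}\label{eq:graph}
DW(x)\big[(J-\eps)x+f(x,W(x),\eps)\big]=A_\eps W(x)+g(x,W(x),\eps).
\end{equation}
We obtain it from a map $K(x)=(x,0)+O(|x|^2)$ that also linearizes the motion on
the manifold:
\begin{equation}\label{eq:par}
DK(x)(J-\eps)x=F_\eps(K(x)).
\end{equation}
Differentiation along $(J-\eps)x$ multiplies $z^m$ by
\[
s_m(\eps)=\ri(m_1-m_2)-|m|\eps .
\]
Accordingly, we measure the divisors of order $\ell\ge2$ by
\begin{equation}\label{eq:d}
d_\ell(\eps)=\min\Big\{1,\ \dist\big((\ell-1)\eps,\ri\Z\setminus\{0\}\big),\
\dist\big(\ell\eps+\spec A_\eps,\ri\Z\big)\Big\}.
\end{equation}
For $\kappa\ge1$ and a small $\eps_0$, the admissible parameters are
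\begin{equation}\label{eq:D}
\cD_\kappa=\big\{\eps\in\C:\ 0<|\eps|<\eps_0,\quad
d_\ell(\eps)\ge\ell^{-2}e^{-\kappa/|\eps|}\ \text{ for all }\ell\ge2\big\}.
\end{equation}

\subsection{Formulation of the main theorem}
Informally, every LSM whose mode is damped at first order survives with uniform
size, except possibly when $\eps$ is exponentially close to a resonance, and its
perturbation series determines it up to an exponentially small error. Here is
the precise statement.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:L} and \ref{as:D} hold. There are $\eps_0,C_*,C>0$ such
that the following holds for every $\kappa\ge1$, with $\delta=e^{-C_*\kappa}$.
\begin{enumerate}
\item For $\eps\in\cD_\kappa$, equations \eqref{eq:graph} and \eqref{eq:par}
have unique formal solutions $W_\eps$, $K_\eps$, and these converge and belong
to $\cA(\tB_\delta)$. They are real for real $\eps$, continuous in $\eps$, and
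holomorphic in the interior of $\cD_\kappa$. If $\eps>0$ and $d\ge2$ is an
integer with $d\eps+\Re\mu>0$ for all $\mu\in\spec A_\eps$, then the germ of
$W_\eps$ is also unique among $C^d$ solutions that are $O(|x|^2)$.
\item There are $W^{(p)}\in\cA(\tB_\delta)$ such that, for all $N\ge1$ and
$\eps\in\cD_\kappa$,
\begin{equation}\label{eq:gevrey}
\Big\|W_\eps-\sum_{p=1}^{N-1}W^{(p)}\eps^p\Big\|_{\tB_\delta}
\le C^{N}N!\,|\eps|^N .
\end{equation}
In particular $\|W_\eps\|_{\tB_\delta}\le C|\eps|$. The map $K_\eps$ has an
expansion of the same kind, starting at $p=0$.
\item For $\rho<\eps_0$, the set $\{|\eps|\le\rho\}\setminus\cD_\kappa$ meets
each line through $0$ in a set of length at most $Ce^{-\kappa/\rho}$.
\item If no $\mu_k$ lies in $\ri\omega_0\Z+(-\infty,0)$, then $\cD_1$ contains a
sector $\{0<|\eps|<\eps_1,\ |\arg\eps|<\theta\}$.
\item If all $\Re\mu_k\ge0$ and the imaginary $\mu_k$ are semisimple, then
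$\cD_1$ contains a domain $\mathcal P_B=\{\Re\eps>B|\eps|^2\}$. For
$x\in\tB_\delta$, the series $\hat W(x,t)=\sum_pW^{(p)}(x)t^p/p!$ continues
analytically along $t\ge0$ with at most exponential growth, and
\[
W_\eps(x)=\frac1\eps\int_0^\infty e^{-t/\eps}\,\hat W(x,t)\,dt,
\qquad\eps\in\mathcal P_B .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{LK}, parts (4) and (5) apply, the order $d$ in (1)
can be chosen independently of $\eps$, and by uniqueness our manifold is the one
found there. Reversing time gives the same conclusions on $-\mathcal P_B$. Near
the origin, the disc $\mathcal P_B$ contains the parabolic region
$\Re\eps>2B(\Im\eps)^2$.\footnote{In the last section of \cite{LK} the proposed
domain is printed as $|\Im\eps|\le B(\Re\eps)^2$. Near $0$ that set lies inside
the cones already treated there, so we read the proposal as referring to a
parabola tangent to the imaginary axis.}
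\end{remark}

\begin{remark}
The conclusions also hold in the original parameter, with other constants.
Indeed, the hypothesis of Lemma~\ref{lem:gevrey} below survives an analytic
change of $\eps$, the proof of (3) applies equally to the resulting arcs, and
$\mathcal P_B=\{\Re(1/\eps)>B\}$ with
$1/\eps_{\rm new}=\omega_0/(\alpha\eps_{\rm old})+O(1)$.
\end{remark}

The radius $\delta$ is independent of $\eps$ but, as in \cite{LK}, it is small.
In the next theorem the radius $a$ is arbitrary.

\begin{theorem}\label{thm:global}
Let Assumptions \ref{as:L} and \ref{as:D} hold. Suppose that $\iota$ extends to
$\bar B_a$ as in Lemma~\ref{lem:nf} and that $I$ is analytic near
$\iota(\bar B_a)$. Let $\Gamma_\rho$ be the periodic orbit $\{|x|=\rho,\ y=0\}$,
and assume that
\begin{enumerate}
\item[(a)] for $0\le\rho\le a$, the $n-2$ normal Floquet multipliers of
$\Gamma_\rho$ differ from $1$ and have modulus at least $1$ (for $\rho=0$ they
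are the numbers $e^{2\pi\mu_k/\omega_0}$);
\item[(b)] for $0<\rho\le a$,
$\displaystyle\oint_{\Gamma_\rho}DI\cdot\partial_\eps F_\eps|_{\eps=0}\,dt\ne0$.
\end{enumerate}
Then there are $\tau',\eps_1>0$ such that, for $0<\eps<\eps_1$, the function
$W_\eps$ continues to a holomorphic solution of \eqref{eq:graph} on the complex
neighborhood $\cN_{\tau'}$ of $\bar B_a$. The $W^{(p)}$ continue as well, and
\eqref{eq:gevrey} holds on $\cN_{\tau'}$ for these $\eps$.
\end{theorem}

\begin{remark}\label{rem:mel}
The integral in (b) is the first-order energy change over one period, familiar
from the Melnikov analysis of backbone curves \cite{CH}. It may be computed in
the original variables. A rescaling of time cancels against $dt$, and the change
of parameter gives a positive factor. A change of variables
$\Id+\eps S+O(\eps^2)$ adds $\pm\frac{d}{dt}(DI\cdot S)$ to the integrand.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

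\subsection{Outline of the Proof}
We expand in $x$ rather than in $\eps$. The tangential divisors $(\ell-1)\eps$
are small from order three on, but the substitution $y=\eps v$ cancels them
(Section~\ref{sec:coh}). Every other divisor can be small only at orders
$\ell\gtrsim1/|\eps|$. Those below a level $t$ occur in clusters of about
$t/|\eps|$ orders, at distances $\gtrsim1/|\eps|$ from each other. Their density
is thus about $t$, whatever $\eps$ is, and this gives a uniform radius of
convergence (Section~\ref{sec:count}). The term of order $\ell$ is holomorphic
for $|\eps|\lesssim1/\ell$, which gives the Gevrey estimates
(Section~\ref{sec:gev}). The set $\cD_\kappa$ is examined in
Section~\ref{sec:param}, and Theorem~\ref{thm:global} is proved in
Section~\ref{sec:global}.

Fix $c\in(0,1/4]$ and $\eps_0\le c$ such that
$\dist(\spec A_\eps,\ri\Z)\ge2c$ for $|\eps|\le\eps_0$. Then
\begin{equation}\label{eq:low}
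d_\ell(\eps)\ge c\qquad\text{whenever }\ell|\eps|\le c .
\end{equation}
We shall decrease $\eps_0$ finitely many times, independently of $\kappa$. Note
that $e^{-\kappa/|\eps|}\le|\eps|\le c$.

\subsection{Rescaling and the cohomology equation}\label{sec:coh}
By \eqref{eq:vanish}, the function
\[
H=(\hat f,\hat g),\qquad
\hat f(x,v,\eps)=\eps^{-1}f(x,\eps v,\eps),\quad
\hat g(x,v,\eps)=\eps^{-1}g(x,\eps v,\eps),
\]
is holomorphic near the origin, including $\eps=0$, and vanishes to second order
in $u=(x,v)$. With $y=\eps v$, the system becomes
\begin{equation}\label{eq:scaled}
\dot x=(J-\eps)x+\eps\hat f(x,v,\eps),\qquad
\dot v=A_\eps v+\hat g(x,v,\eps).
\end{equation}
Use the coordinates $(z_1,z_2,v)$ and the maximum norm. By Cauchy's estimates,
$H=\sum_{k\ge2}H_k(\eps)[u,\dots,u]$ with multilinear maps satisfying
$\|H_k(\eps)\|\le M^k$ for $|\eps|\le\eps_0$.

Write $K=(Z,\eps Y)$ and $U=(Z,Y)=(z,0)+\sum_{|m|\ge2}U_mz^m$. Equation
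\eqref{eq:par} is equivalent to
\begin{equation}\label{eq:rec}
U_m=G_m\,[H(U,\eps)]_m,\qquad
G_m=\diag\Big(\frac{\eps}{s_m+\eps-\ri},\ \frac{\eps}{s_m+\eps+\ri},\
(s_m-A_\eps)^{-1}\Big).
\end{equation}
The coefficient $[H(U,\eps)]_m$ of $z^m$ involves only the $U_{m'}$ with
$|m'|<|m|$.

Let $|m|=\ell$ and $j=m_1-m_2$. Then
$s_m+\eps\mp\ri=\ri(j\mp1)-(\ell-1)\eps$. Hence a scalar entry of $G_m$ either
equals $-1/(\ell-1)$ or has modulus at most $|\eps|/d_\ell$. Moreover
$\dist(s_m,\spec A_\eps)\ge d_\ell$. Cramer's rule for bounded $s_m$, and the
Neumann series for large $s_m$, give
\[
\|G_m\|\le C_0\,d_\ell^{-n}.
\]

Put $u_\ell=\sum_{|m|=\ell}|U_m|$, so that $u_1=2$ and
\[
u_\ell\le C_0\,d_\ell^{-n}\sum_{k\ge2}M^k
\sum_{\ell_1+\dots+\ell_k=\ell}u_{\ell_1}\cdots u_{\ell_k}.
\]
Following Siegel, define $\sigma_1=2$, $\Delta_1=1$ and
\[
\sigma_\ell=C_0\sum_{k\ge2}M^k\sum_{\ell_1+\dots+\ell_k=\ell}
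\sigma_{\ell_1}\cdots\sigma_{\ell_k},\qquad
\Delta_\ell=\frac1{d_\ell}\max_{\substack{k\ge2\\ \ell_1+\dots+\ell_k=\ell}}
\Delta_{\ell_1}\cdots\Delta_{\ell_k}.
\]
By induction $u_\ell\le\sigma_\ell\Delta_\ell^n$. The series
$\sigma=\sum\sigma_\ell t^\ell$ solves $\sigma=2t+C_0(M\sigma)^2/(1-M\sigma)$,
so it converges by the implicit function theorem. Therefore
\begin{equation}\label{eq:maj}
u_\ell\le C^\ell\Delta_\ell(\eps)^n .
\end{equation}

\subsection{A uniform count of the small divisors}\label{sec:count}
Consider rooted trees in which every internal vertex has at least two children.
The \emph{order} $\ell(v)$ of a vertex $v$ is the number of leaves descending
from it. Unfolding the recursion shows that $\Delta_\ell$ is the maximum of
$\prod_{v\text{ internal}}1/d_{\ell(v)}$ over trees with $\ell$ leaves. Such a
tree has fewer than $\ell$ internal vertices. The next lemma is a form of the
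Siegel--Brjuno counting argument.

\begin{lemma}\label{lem:tree}
Let $q>0$, and let $S$ be a set of integers, all at least $q$, any two of which
differ by at least $q$. In a tree with $\ell$ leaves, at most $2\ell/q$ internal
vertices have their order in $S$.
\end{lemma}

\begin{proof}
Mark these vertices and join each to its nearest marked proper ancestor, if it
has one. This defines a forest. Assign each leaf of the original tree to its
nearest marked ancestor, if it has one. A marked vertex without children in the
forest receives at least $q$ leaves. So does one with exactly one child, because
the two orders are distinct elements of $S$. There are thus at most $\ell/q$
vertices of these two kinds. In any forest, the vertices with two or more
children are no more numerous than those with none.
\end{proof}

\begin{proposition}\label{prop:count}
For $\eps\in\cD_\kappa$ and $\ell\ge1$ we have
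$\Delta_\ell(\eps)\le e^{C\kappa\ell}$.
\end{proposition}

\begin{proof}
Fix a tree with $\ell$ leaves. For $0<t<1$ let $S(t)=\{k\ge2:d_k<t\}$, and let
$\nu(t)$ be the number of internal vertices with order in $S(t)$. Then
\begin{equation}\label{eq:layer}
\sum_v\log\frac1{d_{\ell(v)}}=\int_0^1\nu(t)\,\frac{dt}t .
\end{equation}
By \eqref{eq:d}, each $k\in S(t)$ satisfies $\dist(k\eps+\mu,\ri\Z)<t$ for some
$\mu\in\spec A_\eps\cup\{-\eps\}$. Choosing one such $\mu$ for each $k$ divides
$S(t)$ into at most $n$ classes. If $k<k'$ are in the same class, then
\begin{equation}\label{eq:diff}
\dist\big((k'-k)\eps,\ri\Z\big)<2t .
\end{equation}
The eigenvalue has dropped out, and different classes will never be compared.
This is why no second nonresonance condition is needed. We split
\eqref{eq:layer} into three ranges.

\emph{The range $t>c$.} Here $\nu(t)\le\ell$, and the contribution is at most
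$\ell\log(1/c)$.

\emph{The range $|\eps|/2\le t\le c$.} Let $q=c/|\eps|$. By \eqref{eq:low}, all
elements of $S(t)$ exceed $q$. If $k'-k<q$ in \eqref{eq:diff}, then
$|(k'-k)\eps|<1/4$. The nearest point of $\ri\Z$ is then $0$, and so
$k'-k<2t/|\eps|$. Subdivide each class by residues modulo
$b=\lceil2t/|\eps|\rceil\le4t/|\eps|$. Two elements of one subclass differ by at
least $2t/|\eps|$, hence by at least $q$. Lemma~\ref{lem:tree} gives
\[
\nu(t)\le nb\,\frac{2\ell}q\le\frac{8n\ell t}{c},
\]
and the contribution is at most $8n\ell$.

\emph{The range $t<|\eps|/2$.} Let $k_*(t)=\min S(t)$, with
$\min\emptyset=\infty$. Now $|(k'-k)\eps|>2t$, so the nearest point of $\ri\Z$
in \eqref{eq:diff} is not $0$. By \eqref{eq:d}, $k'-k+1\in S(2t)$, whence
$k'-k\ge k_*(2t)/2$. Also $k\ge k_*(2t)$. Lemma~\ref{lem:tree} gives
$\nu(t)\le4n\ell/k_*(2t)$.

Put $t_0=e^{-\kappa/|\eps|}$. For $t\le|\eps|$ we have $k_*(t)\ge c/|\eps|$ by
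\eqref{eq:low}, and $k_*(t)\ge(t_0/t)^{1/2}$ by \eqref{eq:D}. The contribution
of this range is therefore at most
\[
4n\ell\int_0^{|\eps|}\frac{dt}{t\,k_*(t)}
\le4n\ell\Big(\frac{|\eps|}c\log\frac1{t_0}
+\int_0^{t_0}\Big(\frac t{t_0}\Big)^{1/2}\frac{dt}t\Big)
=4n\ell\Big(\frac\kappa c+2\Big).
\]
Adding the three bounds proves the proposition.
\end{proof}

\subsection{Existence, uniqueness and the expansion in $\eps$}\label{sec:gev}

\begin{lemma}\label{lem:gevrey}
Let $\cD\subset\C$ and $r>0$. For $\ell\ge1$, let $\phi_\ell$ be a map from
$\cD\cup\{|\eps|<r/\ell\}$ to a Banach space, holomorphic in the disc
$\{|\eps|<r/\ell\}$ and bounded by $M2^{-\ell}$ on its whole domain. Let
$\phi_{\ell,p}$ be its Taylor coefficients at $0$, and put
$\phi^{(p)}=\sum_\ell\phi_{\ell,p}$. Then
\[
\Big\|\sum_\ell\phi_\ell(\eps)-\sum_{p<N}\phi^{(p)}\eps^p\Big\|
\le C^{N+1}N!\,|\eps|^N\qquad(\eps\in\cD,\ N\ge0),
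\]
where $C$ depends only on $M$ and $r$.
\end{lemma}

\begin{proof}
Cauchy's estimate gives $\|\phi_{\ell,p}\|\le M2^{-\ell}(\ell/r)^p$, so
$\phi^{(p)}$ is well defined. Let $\xi=\ell|\eps|/r$. If $\xi\le1/2$, the
remainder of order $N$ of $\phi_\ell$ is at most $2M2^{-\ell}\xi^N$. If
$\xi>1/2$, it is at most
$M2^{-\ell}(1+\sum_{p<N}\xi^p)\le3M2^{-\ell}(2\xi)^N$. Sum over $\ell$, using
$\ell^N\le2^NN!\,e^{\ell/2}$ and $e^{1/2}<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
If $|\eps|<\eps_0/\ell$, then $d_k\ge c$ for $2\le k\le\ell$. On this disc the
$U_m$ with $|m|\le\ell$ are holomorphic in $\eps$, and $\Delta_k\le c^{-k}$ for
$k\le\ell$. Combining this with \eqref{eq:maj} and
Proposition~\ref{prop:count}, we find $\Theta=e^{C\kappa}$ such that
\begin{equation}\label{eq:both}
u_k\le\Theta^k\qquad\text{for }k\le\ell,\quad
\eps\in\cD_\kappa\cup\{|\eps|<\eps_0/\ell\}.
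\end{equation}
Take the polydisc of radius $\rho=c'\Theta^{-2}$, with $c'$ a small constant.
For $\eps\in\cD_\kappa$ the series $U$ converges there, takes values in the
domain of $H$, and satisfies $\|DZ-\Id\|\le1/2$ and $|Y|\le1$. Hence $Z^{-1}$ is
defined on the polydisc of radius $\rho/2$. The map $K_\eps=(Z,\eps Y)$ solves
\eqref{eq:par}, and $W_\eps=\eps\,Y\circ Z^{-1}$ solves \eqref{eq:graph}.

Let $\phi_\ell(\eps)$ be the homogeneous part of degree $\ell$ of
$Y\circ Z^{-1}$. Its coefficients are polynomials in the components of the $U_m$
with $|m|\le\ell$. We may therefore compute it from $U$ truncated at degree
$\ell$, to which the preceding bounds apply for every $\eps$ in \eqref{eq:both}.
By Cauchy's estimate, $|\phi_\ell(\eps)|\le2^{-\ell}$ on the polydisc of radius
$\rho/4$, which contains $\tB_\delta$ if $C_*$ is large. The series
$\sum\phi_\ell$ thus converges uniformly on $\cD_\kappa$. This gives continuity
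and holomorphy in $\eps$, and Lemma~\ref{lem:gevrey} gives \eqref{eq:gevrey}.
The same argument applies to the homogeneous parts of $K_\eps$.

Formal uniqueness of $K_\eps$ follows from \eqref{eq:rec}. For
$W=\sum W_mz^m$, equation \eqref{eq:graph} reads
\begin{equation}\label{eq:recW}
(s_m-A_\eps)W_m=\Pi_m\big(\eps;\,W_{m'},\ |m'|<|m|\big),
\end{equation}
where $\Pi_m$ is a polynomial with coefficients holomorphic in $\eps$. So
$W_\eps$ is formally unique too. Uniqueness implies reality for real $\eps$.

Finally, let $W'=O(|x|^2)$ be a $C^d$ solution, with $\eps>0$ and $d$ as in (1).
Its Taylor coefficients satisfy \eqref{eq:recW} for $|m|\le d$, so
$W'-W_\eps=o(|x|^d)$. An orbit on the graph of $W'$ that starts near $0$ has
$x(t)=O(e^{-(\eps-\eta)t})$ for every $\eta>0$. Along it, $w=y-W_\eps(x)$ is
$O(e^{-d(\eps-\eta)t})$ and solves a linear equation
$\dot w=(A_\eps+o(1))w$ as $t\to\infty$. A nonzero solution of this equation is
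bounded below by a positive multiple of $e^{(\min\Re\spec A_\eps-\eta)t}$. For
small $\eta$ the two bounds are incompatible, so $w=0$.
\end{proof}

\subsection{The set of admissible parameters}\label{sec:param}

\begin{proof}[Proof of part (3)]
The eigenvalues of $A_\eps$ are given by convergent Puiseux series
\cite[Chapter II, \S1]{Ka}. If $\eps_0$ is small, they are therefore analytic
along each ray from the origin and satisfy $|\eps\mu'(\eps)|\le c/2$.

By \eqref{eq:low}, the inequality of order $\ell$ in \eqref{eq:D} can fail only
where $|\eps|>c/\ell$. On that part of the ray $|\mu'|\le\ell/2$. Hence the maps
$\eps\mapsto\ell\eps+\mu(\eps)$ and $\eps\mapsto(\ell-1)\eps$ expand distances
by a factor of at least $\ell/2$. They come within distance $1$ of at most
$C\ell$ points of $\ri\Z$. Each map and each such point exclude from
$\{|\eps|\le\rho\}$ a subset of the ray of diameter at most
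$4\ell^{-3}e^{-\kappa/\rho}$. The total length is at most
$C\sum_\ell\ell^{-2}e^{-\kappa/\rho}$.
\end{proof}

For the remaining parts it suffices to check that $d_\ell\ge|\eps|$ for all
$\ell$.

\begin{proof}[Proof of part (4)]
By hypothesis, $\eta=\dist(\spec A_0+[0,\infty),\ri\Z)>0$. Let $T$ bound
$\|A_\eps\|$, and let $|\arg\eps|<\theta\le\pi/3$. The first distance in
\eqref{eq:d} is at least $\cos\theta\ge1/2$. If $\ell|\eps|\ge2T+2$, the second
is at least $1$, as one sees from real parts. Otherwise $\ell\eps$ is within
$(2T+2)\theta$ of $[0,\infty)$, and the second distance is at least $\eta/2$
when $\theta$ and $|\eps|$ are small. Thus $d_\ell\ge\min(1,\eta)/2\ge|\eps|$.
\end{proof}

\begin{proof}[Proof of part (5)]
Semisimple eigenvalues move by $O(|\eps|)$ \cite[Chapter II, Theorem 2.3]{Ka}.
Hence $\Re\mu\ge-C|\eps|$ for all $\mu\in\spec A_\eps$ and small $\eps$. Let
$\eps\in\mathcal P_B$, so that $|\eps|<1/B$. By \eqref{eq:low} we may assume
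$\ell|\eps|>c$. Then $(\ell-1)\Re\eps\ge cB|\eps|/2$. Taking real parts in
\eqref{eq:d} gives $d_\ell\ge\min\{1,(cB/2-C)|\eps|\}\ge|\eps|$ for large $B$.

We now use the theorem of Nevanlinna in the form given by Sokal \cite{So}.
Suppose that $\phi$ is holomorphic in $\{\Re(1/\eps)>B\}$ and satisfies
$|\phi(\eps)-\sum_{p<N}a_p\eps^p|\le C^{N+1}N!|\eps|^N$ there for all $N$. Then
$\hat\phi(t)=\sum a_pt^p/p!$ continues analytically to a neighborhood of
$[0,\infty)$ with at most exponential growth, and
$\phi(\eps)=\eps^{-1}\int_0^\infty e^{-t/\eps}\hat\phi(t)\,dt$ in that domain.
By parts (1) and (2), this applies to each component of $W_\eps(x)$.
\end{proof}

\subsection{The fixed-point argument at large amplitude}\label{sec:global}
We prove Theorem~\ref{thm:global}. By (a), all $\Re\mu_k\ge0$. Parts (1) and (4)
of Theorem~\ref{thm:main} then provide $V^{\rm loc}=W_\eps/\eps$, bounded on a
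fixed ball $\tB_\delta$ uniformly for small $\eps>0$. Since $\hat g(x,v,0)$ is
affine in $v$, we can write \eqref{eq:scaled} as
\[
\dot x=Jx+\eps P(x,v,\eps),\qquad \dot v=A(x)v+b(x)+\eps Q(x,v,\eps),
\]
where $A(x)=A_0+\partial_yg(x,0,0)$ and $b(x)=\partial_\eps g(x,0,0)$. Fix a
small $\tau\le\delta/2$. For any $R$, the functions $P$ and $Q$ are holomorphic
and bounded for $x\in\cN_{2\tau}$, $|v|<2R$ and $|\eps|$ small. The graph
$v=V(x)$ is invariant if and only if
\[
\cL V=b+\eps\Psi(V),\qquad \cL V=DV\,Jx-A(x)V,\quad
\Psi(V)=Q(\cdot,V,\eps)-DV\,P(\cdot,V,\eps).
\]

\subsubsection{An exponentially accurate approximate solution}
Let $\Phi(t,x)$ be the fundamental matrix of $\dot v=A(e^{tJ}x)v$ with
$\Phi(0,x)=\Id$, and let $\cM(x)=\Phi(2\pi,x)$. For real $x$ the eigenvalues of
$\cM(x)$ are the normal multipliers. By (a), $(\Id-\cM)^{-1}$ is bounded on
$\cN_{2\tau}$ if $\tau$ is small. Solving $\cL V=\psi$ amounts to finding the
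$2\pi$-periodic solution along each circle $e^{tJ}x$, so that
\[
(\cL^{-1}\psi)(x)=(\Id-\cM(x))^{-1}\cM(x)
\int_0^{2\pi}\Phi(t,x)^{-1}\psi(e^{tJ}x)\,dt .
\]
Let $\cU_s$ stand for either $\cN_s$ or $\tB_s$. The operator $\cL^{-1}$ is
bounded on $\cA(\cU_s)$, uniformly in $s\le2\tau$. Put
\[
V_*=\cL^{-1}b,\qquad \cT V=V_*+\eps\cL^{-1}\Psi(V),
\]
and fix $R$ larger than $2\|V_*\|_{\cN_{2\tau}}$ and than the bound for
$V^{\rm loc}$.

If $V,V'$ are bounded by $R$ on $\cU_s$ and $0<\eta<s$, Cauchy's estimates give
\begin{equation}\label{eq:Psi}
\|\Psi(V)\|_{\cU_{s-\eta}}\le\frac C\eta,\qquad
\|\Psi(V)-\Psi(V')\|_{\cU_{s-\eta}}\le\frac C\eta\|V-V'\|_{\cU_s}.
\end{equation}
Hence there is $c_1>0$ with the following property. If $\eta=\tau/k$ and
$\eps\in\C$ satisfies $|\eps|\le c_1/k$, then $\cT$ maps the ball of radius $R$
in $\cA(\cU_s)$ into that of $\cA(\cU_{s-\eta})$, with Lipschitz constant $1/2$.

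Set $V_0=0$ and $V_{k}=\cT V_{k-1}$. Apply this property $k$ times, starting
from $s=2\tau$. For $|\eps|\le c_1/k$, the function $V_k$ is holomorphic in $x$
and $\eps$, and
\begin{equation}\label{eq:iter}
\|V_k\|_{\cN_\tau}\le R,\qquad
\|V_k-V_{k-1}\|_{\cN_\tau}\le2^{1-k}R,\qquad
\|V_k-V^{\rm loc}\|_{\tB_\tau}\le2^{-k}R .
\end{equation}
The last bound is for small $\eps>0$ and uses $\cT V^{\rm loc}=V^{\rm loc}$.

From now on $\eps>0$, $k=\lfloor c_1/\eps\rfloor$ and $\tilde V=V_k$. The error
\[
E=\cL\tilde V-b-\eps\Psi(\tilde V)=\eps\big(\Psi(V_{k-1})-\Psi(V_k)\big)
\]
is controlled by \eqref{eq:Psi} and \eqref{eq:iter}. For some $c_2>0$ we obtain
\begin{equation}\label{eq:exp}
\|E\|_{\cN_{\tau/2}}+\|\tilde V-V^{\rm loc}\|_{\tB_\tau}\le Ce^{-4c_2/\eps},
\qquad \|\tilde V-V_*\|_{\cN_{\tau/2}}\le C\eps .
\end{equation}
In the variable $w=v-\tilde V(x)$ the system reads
\begin{equation}\label{eq:w}
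\dot x=Jx+\eps P(x,\tilde V(x)+w,\eps),\qquad
\dot w=\big(A(x)+\eps S(x,w)\big)w-E(x).
\end{equation}
Here $S$ is holomorphic on $\cN_{\tau/2}\times\{|w|<R/2\}$ and bounded uniformly
in $\eps$.

\subsubsection{Orbits reach the small ball in time $O(1/\eps)$}
Let $P_*(x)=P(x,V_*(x),0)$, and let $h(\rho)$ be the mean of
$\langle x/|x|,P_*(x)\rangle$ over the real circle $|x|=\rho$. Since
$V_*(0)=0$, we have $h(\rho)=-\rho+O(\rho^2)$.

The map $\gamma_\eps(x)=(x,\eps V_*(x))$ satisfies
$F_\eps\circ\gamma_\eps=D\gamma_\eps\,(Jx+\eps P_*)+O(\eps^2)$. Apply $DI$ to
this identity and use $DI\cdot F_0=0$. Writing $I(x,0)=\mathcal E(|x|)$, we get
\[
\eps\,\big(DI\cdot\partial_\eps F_\eps|_{\eps=0}\big)(x,0)
=D(I\circ\gamma_\eps)Jx+\eps\,\mathcal E'(|x|)\langle x/|x|,P_*\rangle
+O(\eps^2).
\]
The first term on the right has mean zero over each circle. So the integral in
(b) equals $2\pi\mathcal E'(\rho)h(\rho)$. It follows that $h$ does not vanish
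on $(0,a]$, and hence is negative there.

In the rotating variable $u=e^{-tJ}x$, the equation $\dot x=Jx+\eps P_*(x)$ has
a $2\pi$-periodic right-hand side of size $\eps$. Its average satisfies
$\frac d{dt}|u|=\eps h(|u|)$. By the first-order averaging theorem
\cite[Section 2.8]{SVM}, true and averaged solutions remain $O(\eps)$-close for
times $O(1/\eps)$. Hence there is $T>0$ such that, for small $\eps$, every real
solution starting in $\bar B_a$ stays within $O(\eps)$ of $\bar B_a$ until
$t_*=T/\eps$, and satisfies $|x(t_*)|<\tau/4$.

Now take $\xi\in\cN_{\tau'}$ and a continuous $w:[0,t_*]\to\C^{n-2}$ with
$\sup|w|<\eps$. Solve the first equation of \eqref{eq:w} with $x(0)=\xi$. By
\eqref{eq:exp}, this equation is $\dot x=Jx+\eps P_*(x)+O(\eps^2)$. Compare
$x(t)$ with the real solution issuing from the point of $\bar B_a$ nearest to
$\xi$. Gronwall's inequality in the rotating variable gives
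\begin{equation}\label{eq:stay}
x(t)\in\cN_{C(\tau'+\eps)}\subset\cN_{\tau/4}\quad(0\le t\le t_*),
\qquad x(t_*)\in\tB_{\tau/2},
\end{equation}
provided that $\tau'$ and $\eps$ are small. The constants $C$, $T$ and $c_2$ do
not depend on $\tau'$.

\subsubsection{Backward growth is slow}
Let $\eta=c_2/T$. By (a), $\cM(x)^{-1}$ has spectral radius at most $1$ on the
compact set $\bar B_a$. Integrating its resolvent over the circle of radius
$e^{\pi\eta}$ gives $\|\cM(x)^{-j}\|\le Ce^{\pi\eta j}$ there. Fix $j$ so large
that this is at most $\frac12e^{2\pi\eta j}$.

On a time interval of length $2\pi j$, the curve in \eqref{eq:stay} is
$O(\tau'+\eps)$-close to a circular orbit in $\bar B_a$. So, for small $\tau'$
and $\eps$, the backward propagator of $A(x(t))+\eps S(x(t),w(t))$ over that
interval has norm at most $e^{2\pi\eta j}$. Over any subinterval of $[0,t_*]$,
its norm is then at most
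\begin{equation}\label{eq:back}
Ce^{\eta t_*}=Ce^{c_2/\eps}.
\end{equation}

\subsubsection{The contraction}
Given $\xi$ and $w$ as above, let $\hat w$ solve the linear problem
\[
\dot{\hat w}=\big(A(x)+\eps S(x,w)\big)\hat w-E(x),\qquad
\hat w(t_*)=(V^{\rm loc}-\tilde V)(x(t_*)).
\]
By \eqref{eq:exp} and \eqref{eq:back},
$\sup|\hat w|\le C(1+t_*)e^{-3c_2/\eps}\le e^{-2c_2/\eps}$ for small $\eps$.
The map $(\xi,w)\mapsto\hat w$ is holomorphic on the product of $\cN_{\tau'}$
with the ball of radius $\eps$ in $C^0([0,t_*],\C^{n-2})$. By Cauchy's estimate
it is a contraction of the closed ball of radius $\eps/2$, uniformly in $\xi$.
Its fixed point $w_\xi$ is therefore holomorphic in $\xi$. Define
\[
V(\xi)=\tilde V(\xi)+w_\xi(0),\qquad\xi\in\cN_{\tau'} .
\]

If $\xi$ is close enough to $0$, the orbit through $(\xi,V^{\rm loc}(\xi))$
stays on the local graph over $\tB_{\tau/2}$ until time $t_*$. By
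\eqref{eq:exp}, its $w$-component lies in the ball of radius $\eps/2$, and it is
a fixed point. Thus $V=V^{\rm loc}$ near $0$. By the identity theorem, $\eps V$
solves \eqref{eq:graph} on all of $\cN_{\tau'}$ and is real at real points.

It remains to prove \eqref{eq:gevrey} on $\cN_{\tau'}$. Put
$\phi_\ell=V_\ell-V_{\ell-1}$ for $|\eps|\le c_1/\ell$, and $\phi_\ell=0$
otherwise. By \eqref{eq:iter}, Lemma~\ref{lem:gevrey} applies to
$\tilde V=\sum_\ell\phi_\ell$. Moreover,
\[
\|V-\tilde V\|_{\cN_{\tau'}}\le e^{-2c_2/\eps}\le N!\,\big(\eps/(2c_2)\big)^N
\qquad\text{for all }N .
\]
Since asymptotic expansions are unique, the coefficients of $\eps V$ continue
the $W^{(p)}$. This proves Theorem~\ref{thm:global}.\qed

\section{Some mathematical examples}\label{sec:examples}

We first show that the resonances are true singularities for most perturbations
of any given system. Call $\eps_*$, with $0<|\eps_*|<\eps_0$, a \emph{normal
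resonance} if $s_m(\eps_*)\in\spec A_{\eps_*}$ for some $|m|\ge2$. Let
$\mathcal G$ be the real Banach space of $\R^{n-2}$-valued functions
$\gamma(x)=\sum_{|m|\ge2}\gamma_mz^m$ with $\sum|\gamma_m|<\infty$. Replacing
$g$ by $g+\eps\gamma(x)$ in \eqref{eq:nf} changes neither $F_0$ nor
$DF_\eps(0)$.

\begin{proposition}\label{prop:generic}
For $\gamma$ in a residual subset of $\mathcal G$, every normal resonance is a
pole of some Taylor coefficient $W_m(\eps)$. For such $\gamma$, the series
$\sum W^{(p)}\eps^p$ has zero radius of convergence in $\cA(\tB_\delta)$,
however small $\delta$ is.
\end{proposition}

\begin{proof}
By \eqref{eq:recW}, $W_m$ is a polynomial in finitely many coefficients of
$\gamma$, with coefficients meromorphic in $\eps$ and regular at $0$. Fix
$\eps_*$ and a corresponding $m$. The set of $\gamma$ for which $W_m$ is regular
at $\eps_*$ is then closed.

Adding $e\,\Re z^m$ to $\gamma$, with $e\in\R^{n-2}$, changes $W_m$ by
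$\eps(s_m-A_\eps)^{-1}e$ or by half of it. Some column of $(s_m-A_\eps)^{-1}$
has a pole at $\eps_*$, so the closed set has empty interior. There are
countably many normal resonances, and Baire's theorem gives the first claim.

Fix $\mu\in\spec A_0$ and $j\in\Z$, and let $\ell\to\infty$ with
$\ell\equiv j\pmod 2$. Apply Hurwitz's theorem to the functions
$u\mapsto\det(\ri j-u-A_{u/\ell})$. It yields normal resonances $\eps_\ell$ with
\begin{equation}\label{eq:res}
\ell\eps_\ell\to\ri j-\mu\ne0 .
\end{equation}
So the poles accumulate at $0$. By construction, the coefficient of $z^m$ in
$\sum W^{(p)}\eps^p$ is the Taylor series of $W_m$ at $\eps=0$. A positive
radius of convergence would make all the $W_m$ regular on a common disc, which
is a contradiction.
\end{proof}

\begin{corollary}\label{cor:iff}
Let $F_0$ satisfy Assumption~\ref{as:L}. The following are equivalent.
\begin{enumerate}
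\item For every perturbation satisfying Assumption~\ref{as:D} there are
$\delta,\eps_1>0$ such that \eqref{eq:graph} has solutions $W_\eps=O(|x|^2)$,
$0<\eps<\eps_1$, which form a bounded family in $\cA(\tB_\delta)$.
\item No $\mu_k$ lies in $\ri\omega_0\Z+(-\infty,0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} shows that (2) implies (1). Suppose that
$\ri j-u\in\spec A_0$ with $u>0$. In the coordinates of Lemma~\ref{lem:nf}, take
$F_0+\eps(-x,\gamma(x))$ with $\gamma$ as in Proposition~\ref{prop:generic}. For
large $\ell\equiv j\pmod2$, the positive number $u/\ell$ is a pole of some
$W_m$. For all other nearby $\eps$, \eqref{eq:recW} forces the coefficient of
$z^m$ in any analytic solution to equal $W_m(\eps)$. Cauchy's estimate then
rules out (1).
\end{proof}

\begin{example}[The parabolic shape is optimal]
Let $\mu(\eps)=\ri\nu+\mu'\eps+O(\eps^2)$ continue a simple imaginary eigenvalue
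of $A_0$, with $\Im\mu'\ne0$. The resonances \eqref{eq:res} satisfy
$(\ell+\mu'+O(\eps_\ell))\eps_\ell=\ri(j-\nu)$. Hence
\[
\frac{\Re\eps_\ell}{|\eps_\ell|^2}=\Re\frac1{\eps_\ell}\longrightarrow
\frac{\Im\mu'}{j-\nu},
\]
which is positive for suitable $j$. For generic $\gamma$ these points are poles.
So $\mathcal P_B$ cannot be replaced by a domain
$\{|\eps|<\eps_1,\ \Re\eps>\psi(|\eps|)\}$ with $\psi(t)=o(t^2)$.
\end{example}

\begin{example}[The Gevrey order is optimal]\label{ex:model}
Let $r=x_1^2+x_2^2$, $y\in\C\simeq\R^2$ and $\mu\notin\ri\Z$, and consider
\[
\dot x=(J-\eps)x,\qquad\dot y=\mu y+\eps\,\frac r{1+r}.
\]
For $\eps=0$ the function $r$ is a first integral. If $\mu$ is imaginary, the
unperturbed system is a pair of harmonic oscillators. The invariant graph is
\begin{equation}\label{eq:model}
W_\eps=\eps\sum_{l\ge1}\frac{(-r)^l}{\mu+2l\eps}.
\end{equation}
The coefficient of $\eps^{p+1}r^p$ has modulus $(2p)^p|\mu|^{-p-1}$. By Cauchy's
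estimate, $N!$ in \eqref{eq:gevrey} cannot be replaced by $(N!)^s$ with $s<1$.
\end{example}

\begin{example}[Contracting multipliers limit the amplitude]
Take $\mu=-1+\ri/2$ in Example~\ref{ex:model}. Theorem~\ref{thm:main}(4)
applies. For every $a$, all hypotheses of Theorem~\ref{thm:global} hold except
that the multipliers, which equal $-e^{-2\pi}$, have modulus less than $1$.

Put $\beta=\mu/(2\eps)$. The Fourier expansion
\[
\frac{\pi e^{-\ri\beta\vartheta}}{\sin\pi\beta}
=\sum_{l\in\Z}\frac{(-1)^le^{\ri l\vartheta}}{\beta+l},\qquad|\vartheta|<\pi,
\]
shows that \eqref{eq:model} continues to $r>1$ as
\[
2W_\eps=\frac{\pi r^{-\beta}}{\sin\pi\beta}
-\sum_{l\ge0}\frac{(-r)^{-l}}{\beta-l}.
\]
As $\eps\downarrow0$ the sum is $O(\eps)$, while the first term has modulus
asymptotic to $2\pi(re^{-\pi/2})^{1/(2\eps)}$. For $r>e^{\pi/2}$ the SSM is
therefore exponentially far from the LSM. The condition on the moduli in (a)
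cannot be dropped.
\end{example}

\section{Applications and examples}\label{sec:appl}

\subsection{Damped mechanical systems}
Consider
\[
\mathsf M\ddot q+\eps\,\mathsf C\dot q+\nabla\mathsf V(q)=0,
\]
where $\mathsf M$ and $\mathsf C$ are symmetric and positive definite, and
$\mathsf V$ is analytic with a nondegenerate critical point at $0$. Let
$\varphi$ be the shape of an oscillatory mode of frequency $\omega_0$, and
suppose that no other frequency is an integer multiple of $\omega_0$.
Assumption~\ref{as:L} holds with $I$ the energy. Assumption~\ref{as:D} holds
with
$\alpha=\langle\mathsf C\varphi,\varphi\rangle/
(2\langle\mathsf M\varphi,\varphi\rangle)$.

If $0$ is a minimum of $\mathsf V$, the linearization at $\eps=0$ is semisimple
with imaginary spectrum. By Theorem~\ref{thm:main}(5), the SSM has uniform size
for all small $\eps>0$ and is the Borel sum of its expansion in the damping.
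This covers frequency vectors such as $(1,\sqrt2,\sqrt2)$ and
$(1,\sqrt2,1+\sqrt2)$, with $\omega_0=1$, which the hypotheses of \cite{LK}
exclude. Repeated frequencies are typical of symmetric structures.

Still at a minimum, the integral in Theorem~\ref{thm:global}(b) is, up to a
positive factor, $-\oint\langle\mathsf C\dot q,\dot q\rangle\,dt<0$, by
Remark~\ref{rem:mel}. So only (a) has to be checked. The SSM is $O(\eps)$-close,
in an analytic norm, to any embedded disc $\iota(\bar B_a)$ of Lyapunov orbits
whose normal multipliers lie on the unit circle and differ from $1$. The
multipliers may collide with one another along the family.

If $0$ is a saddle of $\mathsf V$, as for a buckled structure, there is a
negative eigenvalue. The mode still persists with uniform size for all
$\eps\in(0,\rho)$ outside a set whose length is exponentially small in $1/\rho$.
By Corollary~\ref{cor:iff}, exceptional values cannot be avoided for general
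nonlinear perturbations.

\subsection{Conclusion and Further Perspectives}
For a mode damped at first order, Lyapunov's hypotheses suffice for the uniform
persistence of the LSM away from an exponentially small set of parameters. The
position of the spectrum relative to the half-lines $\ri\omega_0\Z+(-\infty,0)$
decides whether true singularities can accumulate along $\eps>0$.

The proofs depend on analyticity, on finite dimension and on $\alpha\ne0$.
Theorem~\ref{thm:global} concerns real $\eps$ only, and we do not claim Borel
summability at large amplitudes. Two questions remain open here: where the
singularities of the Borel transform $\hat W$ lie, and up to what amplitude the
SSM follows a family with contracting multipliers.

\end{document}
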